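# An optimal bound on isospin breaking in the decays of the X(3872)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ratio $R_X$ of the amplitudes for $X(3872)\to J/\psi\rho$ and $X(3872)\to J/\psi\omega$. For S-wave interactions of range $R$ we prove that $2\,\mathrm{artanh}\,R_X\le(\kappa-\gamma)R+\Omega$. Here $\gamma$ and $\kappa$ are the neutral and charged binding momenta, and $\Omega$ is a dispersive integral of the isovector $D\bar D^*$ phase shift. The inequality holds to all orders in the range under either of two conditions on the vertices, and in a modified form without them. It allows compact states, extends to coupled channels, and is optimal for every local isovector potential. The measured ratio then requires an isovector interaction if $R<0.96\pm0.08$ fm, and does not require one otherwise. When the required interaction is attractive we prove that it has a virtual or bound state, and we bound the position of the virtual pole. Pointlike $\rho$ and $\omega$ exchange alone gives $R_X\le0.141$, well below the data.

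## I. Introduction

The $X(3872)$, first seen by Belle in $J/\psi\pi^+\pi^-$ [1], has $J^{PC}=1^{++}$ and lies at the $D^0\bar D^{*0}$ threshold. The $D^+D^{*-}$ threshold is higher by $\Delta=8.23$ MeV. A recent fit of the line shapes gives a binding energy $B\simeq0.16$ MeV [2]. Although the state is assigned isospin zero, it decays into both $J/\psi\omega$ and $J/\psi\rho$. With phase space removed, the same fit gives

$$R_X=\left|\frac{{\cal M}(X\to J/\psi\rho)}{{\cal M}(X\to J/\psi\omega)}\right|=0.26\pm0.02, \tag{1}$$

in agreement with Refs. [3,4].

Gamermann and Oset [5] traced this effect to the difference between the neutral and charged $D\bar D^*$ loops (see also Ref. [6]). They obtained

$$R_X^2=\left(\frac{G_{11}-G_{22}}{G_{11}+G_{22}}\right)^2=0.032, \tag{2}$$

or $R_X=0.18$. This number depends on the subtraction constant of the loops. Later work related the ratio to wave functions at the origin [7], included an isovector contact term at fixed cutoff [8], and evaluated it with boson-exchange potentials [9].

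A cutoff-independent treatment identifies $R_X$ with the asymmetry $A$ of the neutral and charged couplings of the pole [10,11]. This led to the prediction of an isovector virtual state, the $W_{c1}$ [11], which has support from lattice QCD [12]. The result closest to ours is that of Dong, Guo, Hanhart, Ji and Meißner [13]. For contact interactions and a common reduced mass $\mu$ it reads

$$A\equiv\frac{g_n-g_c}{g_n+g_c}=\frac{\kappa-\gamma}{\kappa+\gamma+2/b},\qquad \gamma=\sqrt{2\mu B},\quad \kappa=\sqrt{2\mu(B+\Delta)}. \tag{3}$$

Here $b$ is the isovector scattering length, with the convention $\delta_1\simeq kb$. They conclude that a large $R_X$ points to a nearby isovector pole. The identification $R_X=|A|$ is also used in Ref. [14]. Other explanations involve mixing with compact states [15,16].

These results come either from a particular model or from the leading order in the range of the short-distance force. The expansion parameter $(\kappa-\gamma)R$ equals $0.28$ already at $R=0.5$ fm, so it is as large as the effect under study. Here we derive an inequality that is valid to all orders in this parameter and involves the isovector dynamics only through its phase shift. Free loops, Eq. (3) and the mixing of compact levels appear as three cases of equality.

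Section II gives the exact form of Eq. (2), the bound and its optimality. Section III derives the consequences for the isovector partner, and Section IV contains our conclusions. Three auxiliary proofs are in the Appendix.

## II. Theoretical Framework

### A. Isospin Symmetric Dynamics

We use a real symmetric nonrelativistic Hamiltonian. The isovector sector contains:

- the S-wave $D\bar D^*$ channel, whose isospin-averaged threshold is the zero of energy;
- finitely many other two-meson channels $j$, with thresholds $e_j\ge0$, reduced masses $\mu_j$ and angular momenta $l_j$;
- finitely many compact states.

A point $x$ denotes either a radius in one of the channels or a compact state. The *interior* consists of the radii $r\le R$ and the compact states. An interior vector is one that vanishes elsewhere.

The isovector Hamiltonian is $H_1=H_{\rm free}+V$, where $V$ acts only in the interior. It may contain bounded local potentials, delta shells, bounded nonlocal kernels and couplings to the compact states. We assume that there is no isovector bound state, so that $H_1\ge0$. For $z>0$ we write

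$$G(z)=(H_1+z)^{-1}.$$

The free Green function $G^0(z)$ is defined to vanish on the compact states.

Let $\delta_1(E)$ be the isovector phase shift, or the sum of the eigenphases when several channels are open. It starts from zero, or from $\pi/2$ if there is an S-wave zero-energy resonance. A decoupled level counts as a step of $\pi$. We use the standard trace formula [17]

$$\mathrm{Tr}\,[G(z)-G^0(z)]=\frac1\pi\int_0^\infty\frac{\delta_1(E)\,dE}{(E+z)^2}. \tag{4}$$

The isoscalar sector contains a second copy of these channels and states. It may also contain purely isoscalar components, such as $c\bar c$ or $D_s\bar D_s^*$. Its interaction acts in the interior and is independent of $V$.

### B. Isospin Breaking

Isospin is broken by the mass difference $\hat\Delta$ between the $d\bar d$ and $u\bar u$ versions of each channel or compact state. This operator is diagonal and equals $\Delta$ in $D\bar D^*$. In the other components we allow any constants between $0$ and $\Delta$.

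We take the $X$ to be a bound state of energy $E_X=-B-\Delta/2$, with $B>0$. Its isovector component $\psi_1$ and the corresponding isoscalar component $\psi_0$ satisfy

$$(H_1-E_X)\psi_1=\tfrac12\hat\Delta\psi_0,\qquad (H_1-E_X)\psi_0=\tfrac12\hat\Delta\psi_1+\sqrt2\,s. \tag{5}$$

The second equation defines the interior vector $s$. It contains the difference between the isovector and isoscalar interactions acting on $\psi_0$, and the couplings to the purely isoscalar components.

Adding and subtracting the two equations, the neutral and charged components $\psi_{n,c}=(\psi_0\pm\psi_1)/\sqrt2$ are

$$\psi_{n,c}=G_{n,c}\,s,\qquad G_{n,c}=\left[H_1+B+\tfrac12(\Delta\mp\hat\Delta)\right]^{-1}. \tag{6}$$

Thus both components come from the same source, and both propagate with the isovector Hamiltonian.

The decay is treated to first order. As in Refs. [5,8,11,13], the $\rho$ and the $\omega$ are produced by the same vertex, in accordance with the OZI rule. This means ${\cal M}_\rho=\langle t,\psi_1\rangle$ and ${\cal M}_\omega=\langle t,\psi_0\rangle$ for a real interior vector $t$. Hence

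$$R_X=\left|\frac{L_n-L_c}{L_n+L_c}\right|,\qquad L_{n,c}=\langle t,G_{n,c}\,s\rangle. \tag{7}$$

The form of Eq. (2) is therefore exact once the loops include their vertices and the isovector rescattering.

### C. The Bound

We now eliminate the unknown vertices. In channel $j$ let $h_j(r;z)$ be the decaying free solution with momentum $p=\sqrt{2\mu_j(z+e_j)}$, normalized to $r^{-l_j}$ at the origin. For S and D waves it is $e^{-pr}$ and $r^{-2}(1+pr+p^2r^2/3)e^{-pr}$, respectively.

Define a positive measure $d\nu_z$ on the interior. It consists of $dr$ in each channel, unit weight on each compact state, and an additional weight

$$\int_R^\infty\frac{h_j(r;z)^2}{h_j(R;z)^2}\,dr$$

at the point $r=R$ of channel $j$. For an interior vector $a$, the function $u_a=G(z)a$ is proportional to $h_j$ for $r\ge R$. Since $dG/dz=-G^2$, any two interior vectors satisfy

$$-\frac{d}{dz}\langle a,G(z)a'\rangle=\int u_a(x)\,u_{a'}(x)\,d\nu_z(x). \tag{8}$$

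We will bound the right-hand side in terms of

$$\lambda(z)=\int G(x,x;z)\,d\nu_z(x), \tag{9}$$

so we first evaluate this quantity.

Let $\lambda_0$ be the same integral with $G^0$ in place of $G$. In a free channel $G^0(r,r')=\varphi_j(r_<)h_j(r_>)$, where $r_<$ and $r_>$ are the smaller and larger radius. The regular solution $\varphi_j$ has a $z$-independent normalization at the origin. For $\epsilon\le x\le R$,

$$G^0(\epsilon,x)\,G^0(x,R)=G^0(x,x)\,G^0(\epsilon,R). \tag{10}$$

Inserting this in Eq. (8) and letting $\epsilon\to0$ gives $\lambda_0=-\sum_j\partial_z\ln h_j(R;z)$.

For $r\ge R$ the difference $G(r,r)-G^0(r,r)$ in channel $j$ is proportional to $h_j(r)^2$. The weight at $R$ therefore reproduces its exterior integral, and $\lambda-\lambda_0=\mathrm{Tr}(G-G^0)$. Using Eq. (4),

$$\Lambda\equiv\int_B^{B+\Delta}\lambda(z)\,dz=\sum_j\ln\frac{h_j(R;B)}{h_j(R;B+\Delta)}+\Omega, \tag{11}$$

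where

$$\Omega=\frac{\Delta}{\pi}\int_0^\infty\frac{\delta_1(E)\,dE}{(E+B)(E+B+\Delta)}. \tag{12}$$

The S-wave $D\bar D^*$ channel contributes $(\kappa-\gamma)R$ to the sum. The D-wave $D\bar D^*$ channel, if included, adds $0.017$ at $R=0.5$ fm and $0.065$ at $R=1$ fm.

**Vertices of one sign.** Suppose that the signs of the basis states can be chosen so that the following holds.

> **(S)** $s\ge0$, $t\ge0$, and all off-diagonal elements $V(x,x')$ are nonpositive.

Diagonal local potentials may have either sign. The condition on $s$ holds, for example, if the isoscalar interaction is $V-2W$, with $W$ a nonnegative kernel, and the $X$ is the ground state. In that case $\psi_{n,c}\ge0$ by the Perron–Frobenius theorem, and $s=W(\psi_n+\psi_c)$.

Under (S) the kernel of $e^{-\tau H_1}$ is nonnegative by the Trotter formula. So is the kernel of its Laplace transform $G(z)$. This remains true after adding a repulsive point potential of strength $g$ at $x$, which changes the Green function into

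$$G(y,y')-\frac{G(y,x)\,G(x,y')}{g^{-1}+G(x,x)}.$$

Letting $g\to\infty$ gives

$$G(y,x)\,G(x,y')\le G(x,x)\,G(y,y'). \tag{13}$$

This is the path-product inequality known for inverse M-matrices [18].

Set $L(z)=\langle t,G(z)s\rangle$. Integrating Eq. (13) against $t(y)s(y')$ gives $u_t(x)u_s(x)\le G(x,x)L(z)$. Equation (8) then gives $-L'\le\lambda L$, and therefore

$$L(B+\Delta)\ge e^{-\Lambda}L(B).$$

The resolvent identity and $0\le\hat\Delta\le\Delta$ imply the pointwise ordering

$$G(B+\Delta)\le G_c\le G_n\le G(B). \tag{14}$$

Hence $e^{-\Lambda}\le L_c/L_n\le1$, and Eq. (7) yields

$$R_X\le R_{\max}\equiv\tanh(\Lambda/2). \tag{15}$$

**Arbitrary vertices.** Now drop (S) entirely. Since $G(z)$ is a positive operator, the Cauchy–Schwarz inequality gives $u_a(x)^2\le G(x,x)\langle a,Ga\rangle$ for every interior $a$. The preceding integration therefore applies to $\langle a,G(z)a\rangle$.

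Equation (14) always holds as an ordering of operators. We conclude that $e^{-\Lambda}G_n\le G_c\le G_n$ as quadratic forms on interior vectors. With $P=G_n+G_c$, this is equivalent to

$$-\tfrac12R_{\max}P\;\le\;G_n-G_c-\tfrac12R_{\max}P\;\le\;\tfrac12R_{\max}P.$$

The matrix element of the middle form between $t$ and $s$ is then at most $\tfrac12R_{\max}\sqrt{\langle t,Pt\rangle\langle s,Ps\rangle}$ in modulus. Dividing by $|\langle t,Ps\rangle|$, we find

$$R_X\le\frac12\left(1+\frac1{|c|}\right)R_{\max},\qquad c=\frac{\langle t,Ps\rangle}{\sqrt{\langle t,Pt\rangle\langle s,Ps\rangle}}. \tag{16}$$

If $t\propto s$, as in separable models with a common form factor, then $|c|=1$ and Eq. (15) holds without any sign condition. In general some dependence on $c$ is unavoidable, because nodes in the vertices can make ${\cal M}_\omega$ vanish.

Our main result follows. Take the S-wave $D\bar D^*$ continuum and any finite number of compact states, with either (S) or $t\propto s$. Then

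$$\boxed{\;\ln\frac{1+R_X}{1-R_X}\;\le\;(\kappa-\gamma)R+\frac{\Delta}{\pi}\int_0^\infty\frac{\delta_1(E)\,dE}{(E+B)(E+B+\Delta)}\;} \tag{17}$$

Further isovector channels add the known terms in Eq. (11).

### D. Optimality

Take one S-wave channel and any local potential $V$ of range $R$ with $H_1\ge0$. Choose the isoscalar potential as

$$V(r)-2g\,\delta(r-R),\qquad g^{-1}=G_n(R,R)+G_c(R,R). \tag{18}$$

Equation (6) is then solved with $s\propto\delta(r-R)$, so there is a bound state at the prescribed energy. Choose $t\propto\delta(r-\epsilon)$.

For a local potential the full Green function factorizes, so Eq. (10) also holds for $G$. Every step leading to $L_c/L_n\ge e^{-\Lambda}$ becomes an equality as $\epsilon\to0$. The right-hand side of Eq. (17) therefore cannot be lowered for any phase shift produced by such a potential.

Three cases of equality connect Eq. (17) with earlier work.

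1. For $\delta_1=0$ we get $R_X=\tanh[(\kappa-\gamma)R/2]$. This is the largest value that the free-loop mechanism of Ref. [5] can give under our conditions.
2. For $R\to0$ and $\delta_1=\arctan kb$ we have $e^\Omega=(1+\kappa b)/(1+\gamma b)$. This reproduces the right-hand side of Eq. (3).
3. For $R\to0$ and a narrow compact level at $E_r$ we have $e^\Omega=1+\Delta/(E_r+B)$. Equality holds when $s$ and $t$ both lie on that level and its splitting is $\Delta$. This is two-level mixing.

## III. The isovector partner

We now keep only the S-wave continuum and assume the conditions of Eq. (17). With $\mu=966.6$ MeV and $B=0.16$ MeV, we have $\gamma=17.6$ MeV and $\kappa=127.4$ MeV. Equations (1) and (17) require

$$\Omega\ge\Omega_{\min}=(\kappa-\gamma)(R_c-R),\qquad R_c=\frac{2\,\mathrm{artanh}\,R_X}{\kappa-\gamma}=0.96\pm0.08\ {\rm fm}. \tag{19}$$

The error is that of $R_X$. For $B\to0$ the central value becomes $0.83$ fm.

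If $R<R_c$, either there is an isovector bound state or the weighted isovector phase shift is positive by a definite amount. If $R>R_c$, no isovector interaction is needed. Indeed, the model (18) with $V=0$ and a shell of suitable radius reproduces both $B$ and $R_X$, while its isovector S-matrix is identically one.

A positive $\Omega$ does not by itself locate a pole. Suppose in addition that there are no compact isovector states and that the interaction is attractive, meaning $V(r,r')\le0$, local or not. Appendix A.1 shows that for $R<R_c$ there is then a virtual state at $k=-iq$, with

$$0\le q\le q_{\max}=\frac{\kappa-\gamma\,e^{\Omega_{\min}}}{e^{\Omega_{\min}}-1}. \tag{20}$$

The case $q=0$ is a zero-energy resonance. For a local attractive potential, Appendix A.2 also gives

$$e^\Omega\le\frac{1+\kappa b}{1+\gamma b},\qquad\text{and hence}\qquad b\ge\frac1{q_{\max}}. \tag{21}$$

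Both bounds are optimal. To see this, take $2\mu V=-b\,\delta(r-\epsilon)/[\epsilon(\epsilon+b)]$ in Eq. (18). Its Jost function at $k=ip$ is proportional to $1+pb+O(\epsilon)$, so Eqs. (17), (20) and (21) become equalities as $\epsilon\to0$.

**Table I.** Bounds implied by $R_X=0.26$. The columns for $b$ and $q$ refer to Eqs. (21) and (20). The last column refers instead to a phase shift due entirely to one narrow compact level.

| $R$ [fm] | $\Omega\ge$ | $b\ge$ [fm] | $q\le$ [MeV] | $E_r\le$ [MeV] |
|---|---|---|---|---|
| 0 | 0.53 | 1.42 | 139 | 12 |
| 0.25 | 0.39 | 0.93 | 211 | 17 |
| 0.50 | 0.25 | 0.54 | 362 | 29 |
| 0.72 | 0.13 | 0.25 | 763 | 59 |

The first row of Table I corresponds to a pole $9.94$ MeV below threshold, which is the isospin-limit value found in Ref. [13]. At $R=0.5$ fm the same data allow the pole to lie $68$ MeV below threshold. In the last row its position is no longer usefully constrained.

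### Potentials with tails

For local attractive forces the sharp radius can be replaced by a mean radius. Let $-Ce^{-mr}/r\le V(r)\le0$, with $H_1\ge0$. Let $s,t\ge0$ extend to any distance, provided the integrals below converge. We set $2\mu=1$ and $z=p^2$ in the formulas from here on.

Let $\varphi_p$ be the regular solution with $\varphi_p'(0)=1$, and let $F_y(p)$ be the Jost function of the shifted potential $V(y+r)$. Then [19]

$$G(r,r';p^2)=\varphi_p(r_<)\,e^{-pr_>}\,\frac{F_{r_>}(p)}{F_0(p)}. \tag{22}$$

We use three properties of these factors.

- The positive function $\varphi_p(r)$ increases with $p$, by Sturm comparison.
- $F_y(p)$ increases with $p$. It equals $\det(1-|V|^{1/2}G^0|V|^{1/2})$ for the shifted potential, which has no bound state. The operator in this determinant has its eigenvalues in $[0,1)$ and decreases with $p$.
- $F_0(\kappa)/F_0(\gamma)=e^\Omega$, because $\partial_z\ln F_0=\mathrm{Tr}(G-G^0)$.

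It follows that $1\ge G_c(r,r')/G_n(r,r')\ge e^{-(\kappa-\gamma)r_>-\Omega}$. Jensen's inequality now gives

$$\ln\frac{1+R_X}{1-R_X}\le(\kappa-\gamma)\bar r+\Omega,\qquad \bar r=\frac1{L_n}\iint r_>\,t(r)\,G_n(r,r')\,s(r')\,dr\,dr'. \tag{23}$$

Equations (19) and (21) therefore hold with $\bar r$ in place of $R$. So does Eq. (20), provided $m>2q_{\max}$.

Equation (22) also gives the couplings, defined by $\psi_n\to g_ne^{-\gamma r}$ and $\psi_c\to g_ce^{-\kappa r}$. They equal $\langle\varphi_p,s\rangle/F_0(p)$ at $p=\gamma$ and $p=\kappa$. Thus $g_c/g_n\ge e^{-\Omega}$, and

$$A\le\tanh\frac\Omega2\le\frac{\kappa-\gamma}{\kappa+\gamma+2/b}. \tag{24}$$

In this class of potentials, Eq. (3) survives at any range as an upper bound. The identification of $R_X$ with $|A|$ does not survive. For example, the model (18) with $V=0$ and $R=R_c$ has $R_X=0.26$. Its couplings obey $g_c/g_n=\gamma\sinh(\kappa R)/[\kappa\sinh(\gamma R)]=1.06$, so that $A=-0.03$.

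Finally, consider meson exchange with pointlike vertices. Let the isoscalar potential be $V-2W$, with the $X$ as the ground state. Suppose that $-V$, $W$ and the transition potential $t(r)/r$ are nonnegative superpositions of Yukawa functions with masses at least $m=775$ MeV. Appendix A.3 shows that, whatever their strengths,

$$\bar r\le\frac{11}{4(m-\gamma)}<0.72\ {\rm fm}. \tag{25}$$

This is below $R_c$, so every such model needs isovector attraction.

With equal masses and couplings, $\rho$ and $\omega$ exchange cancel in the isovector channel, as in the two-channel model of Ref. [5]. For $V=0$ the Appendix gives the stronger result

$$R_X\le\tanh\frac{\kappa-\gamma}{m}=0.141. \tag{26}$$

This bound stays below $0.162$ for every binding energy. These exchanges alone cannot account for Eq. (1). Vertex form factors can enlarge $\bar r$, and Eq. (23) should then be used instead.

## IV. Conclusion and outlook

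The loop formula for the $\rho/\omega$ ratio becomes exact when the loops are dressed with the isovector interaction. Its unknown short-distance ingredients can be eliminated, leaving the optimal inequality (17) in terms of the range and the isovector phase shift.

Under the stated conditions on the vertices, the data require an isovector interaction precisely when the range is below about $0.96$ fm. For attractive forces of such range the existence of an isovector pole follows to all orders. The pole can, however, lie much farther from threshold than the zero-range estimate suggests.

We have treated the $X$ as a bound state. We have neglected the $D^*$ width, the $D\bar D\pi$ cut with its long-range pion tail, the Coulomb force, and isospin breaking in the interactions and reduced masses. If OZI violation multiplies the $\rho$ vertex by a factor $\xi$, the bounds apply to $R_X/|\xi|$. The phase shift and the pole refer to the isospin limit.

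That limit is the one usually studied on the lattice. The weight in Eq. (12) falls as $1/E^2$, so a calculation such as that of Ref. [12], carried to the physical pion mass, would constrain $\Omega$. Equation (17) would then give a lower bound on the size of the region in which the $X(3872)$ is bound and decays.

## Appendix A: Auxiliary proofs

We use one S-wave channel and $2\mu=1$. The free Green function, continued to all real $p$, is

$$G^0_p(r,r')=\frac{\sinh(pr_<)}{p}\,e^{-pr_>}=\frac12\int_{|r-r'|}^{r+r'}e^{-px}\,dx. \tag{A1}$$

### 1. The virtual state

Write $V=-K$, with $K$ a nonnegative kernel of range $R<R_c$. The Jost function is $F(p)=\det(1-G^0_pK)$, and the S-matrix at $k=ip$ is $F(-p)/F(p)$ [19].

The operator $G^0_pK$ is compact and preserves positivity. Its spectral radius is therefore continuous in $p$ and, if nonzero, is an eigenvalue (Krein–Rutman theorem). Since $H_1\ge0$, this radius is below one for $p>0$.

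Put $\sigma(r)=\sinh(\gamma r)/\gamma$. Equation (A1) is convex in $p$, so outside $[-\gamma,\gamma]$ it lies above its chord through $p=\pm\gamma$:

$$G^0_p(r,r')\ge\tilde G_p(r,r')\equiv G^0_\gamma(r,r')-(p-\gamma)\,\sigma(r)\sigma(r'),\qquad |p|\ge\gamma. \tag{A2}$$

Define $\Psi=(1-G^0_\gamma K)^{-1}\sigma\ge0$ and $\tau=\langle\sigma,K\Psi\rangle$.

The kernel $\tilde G_\kappa$ is nonnegative in the interior if $(\kappa-\gamma)\sigma(R)e^{\gamma R}\le1$. This holds up to $R=1.5$ fm, and hence for $R<R_c$. We can thus compare the series $-\ln F=\sum_n\mathrm{Tr}(G^0_pK)^n/n$ term by term with the series for $\tilde G_\kappa$. The result is

$$F(\kappa)\le\det(1-\tilde G_\kappa K)=F(\gamma)\,[1+(\kappa-\gamma)\tau].$$

On the other hand,

$$\frac{F(\kappa)}{F(\gamma)}=e^\Omega\ge e^{\Omega_{\min}}=1+\frac{\kappa-\gamma}{q_{\max}+\gamma}.$$

Therefore $(q_{\max}+\gamma)\tau\ge1$. Since $q_{\max}>\gamma$, we may apply Eq. (A2) at $p=-q_{\max}$:

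$$G^0_{-q_{\max}}K\Psi\ge\Psi-\sigma+(q_{\max}+\gamma)\tau\,\sigma\ge\Psi. \tag{A3}$$

The spectral radius at this point is at least one. By continuity it equals one at some $p=-q$ with $0\le q\le q_{\max}$, and there $F(-q)=0$. For $q>0$ we have $F(q)>0$, so this zero is a pole of the S-matrix. This proves Eq. (20).

For a local potential with a tail and finite $b$, take $\gamma\to0$ in Eq. (A2). Then $\sigma=r$ and $\tau=b$, and the argument of Eq. (A3) applies at $p=-1/b$. The operator $|V|^{1/2}G^0_p|V|^{1/2}$ is compact for $p>-m/2$. There is thus a pole with $q\le1/b$ whenever $1/b<m/2$. Together with Eq. (21), this gives the extension stated after Eq. (23).

### 2. The scattering length

We use the variable phase method [20]. Let $V\le0$ be local, with no bound state. Let $\delta(r)$ and $b(r)$ be the phase shift and scattering length of the potential cut off at $r$. They vanish at $r=0$ and satisfy

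$$\delta'=\frac{|V|}{k}\sin^2(kr+\delta),\qquad b'=|V|\,(r+b)^2.$$

The angle $\theta(r)=\arctan kb(r)$ lies in $[0,\pi/2]$ and obeys

$$\theta'=\frac{|V|}{k}(kr\cos\theta+\sin\theta)^2\ge\frac{|V|}{k}\sin^2(kr+\theta).$$

The comparison theorem for first-order equations gives $\delta_1(k)\le\arctan kb$ for all $k$. Inserting this in Eq. (12) proves Eq. (21).

### 3. Yukawa forces

Products and three-dimensional convolutions of nonnegative, radially nonincreasing functions have the same two properties. By the Trotter formula, the imaginary-time evolution of the coupled neutral and charged channels preserves them. The ground-state functions $\psi_{n,c}(r)/r$ are therefore nonnegative and nonincreasing.

Since $s=W(\psi_n+\psi_c)$ and $re^{mr}W$ is nonincreasing, the function $e^{mr}s(r)$ is nonincreasing. The same holds for $e^{mr}t(r)$ by assumption.

For $V\le0$, Sturm comparison shows that $\varphi_\gamma(r)/\sinh\gamma r$ is nonincreasing. Hence $t\varphi_\gamma$ and $s\varphi_\gamma$ each equal $re^{-(m-\gamma)r}$ times a nonincreasing function. As normalized distributions, both are stochastically smaller than the distribution proportional to $re^{-(m-\gamma)r}$.

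Now write

$$G_n(r,r')=\varphi_\gamma(r)\,\varphi_\gamma(r')\int_{r_>}^\infty\frac{dx}{\varphi_\gamma(x)^2}.$$

The last factor decreases with $r_>$, so omitting it from the weight can only increase the mean of $r_>$. Thus $\bar r$ is at most the mean of the larger of two independent radii with density proportional to $re^{-(m-\gamma)r}$:

$$\bar r\le\frac1{m-\gamma}\left[4-\int_0^\infty(1+x)^2e^{-2x}dx\right]=\frac{11}{4(m-\gamma)}.$$

This is Eq. (25).

For $V=0$, Eq. (A1) shows that $L=\langle t,G^0_ps\rangle$ is the Laplace transform of a nonnegative function. Hence $\ln L$ is convex in $p$, and for $p\ge0$

$$-\frac{d\ln L}{dp}\le\frac{\iint rr'\,t(r)s(r')\,dr\,dr'}{\iint r_<\,t(r)s(r')\,dr\,dr'}=\frac1{\langle1/r_>\rangle}.$$

The average is over independent radii with densities proportional to $rt(r)$ and $rs(r)$. By the same stochastic ordering, the right-hand side is largest for $t=s=e^{-mr}$, where it equals $2/m$. Integrating from $\gamma$ to $\kappa$ gives $L_c/L_n\ge e^{-2(\kappa-\gamma)/m}$, which is Eq. (26).
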